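\documentclass[11pt, reqno]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title{Positivity of Dunkl's Intertwining Operator\\ by a Minimum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A theorem of R\"osler states that for a finite reflection group and a
non-negative multiplicity function, Dunkl's intertwining operator $V_k$ is
given by integration against compactly supported probability measures. We
prove this by applying the first derivative test to the polynomial
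$(x,y)\mapsto V_k\bigl(p(\,\cdot+y)\bigr)(x)$ on a polytope. Only the defining
properties of $V_k$ on polynomials are used. The argument also shows that the
measure at $x$ is carried by the convex hull of the orbit of $x$.
\end{abstract}

\noindent
2020 AMS Subject Classification: Primary: 33C52; Secondary: 35B50, 44A15.

\smallskip

\noindent
Keywords and phrases: Dunkl operators, intertwining operator, minimum principle.

\section{Introduction and results}

Dunkl operators deform the partial derivatives on $\R^N$ by reflection terms,
and they lead to a Fourier analysis which closely resembles the Euclidean one.
Many estimates in this theory rest on the positivity of the operator which
intertwines the two kinds of derivatives. This property was conjectured by
Dunkl \cite{D3} and proved by R\"osler \cite{R}. The purpose of the present
paper is to give a short and elementary proof.

Let $G\subset O(N,\R)$ be a finite reflection group with root system $R$ and
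positive subsystem $R_+$, and write $\sigma_\alpha$ for the reflection in
$\alpha^\perp$. We fix a $G$-invariant function $k:R\to[0,\infty)$. The Dunkl
operators \cite{D1} are
\begin{equation}\label{dunkl}
 T_\xi f(x)\,=\,\partial_\xi f(x)+\sum_{\alpha\in R_+}k(\alpha)\,
 \langle\alpha,\xi\rangle\,\frac{f(x)-f(\sigma_\alpha x)}{\langle\alpha,x\rangle}\,,
 \qquad \xi\in\R^N.
\end{equation}
Let $\Pi^N$ be the space of complex polynomials on $\R^N$, and $\mathcal P_n^N$
the subspace of those which are homogeneous of degree $n$. By a theorem of Dunkl
(\cite{D2}; see also \cite{D3}, \cite{DJO}), there is exactly one linear
bijection $V_k$ of $\Pi^N$ with
\begin{equation}\label{def}
 V_k(\mathcal P_n^N)=\mathcal P_n^N,\qquad V_k1=1,\qquad
 T_\xi V_k=V_k\,\partial_\xi\qquad(n\geq 0,\ \xi\in\R^N).
\end{equation}
This is the definition of the intertwining operator, and it is the only fact
from Dunkl theory on which our proofs depend.

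Following \cite{D3} and \cite{R}, we put $K_r=\{x\in\R^N:|x|\leq r\}$ and denote
by $A_r$ the algebra of functions on $K_r$ of the form
\[
 f=\sum_{n=0}^\infty f_n\quad\text{with}\quad f_n\in\mathcal P_n^N,\qquad
 \|f\|_{A_r}:=\sum_{n=0}^\infty\|f_n\|_{\infty,K_r}<\infty .
\]
For such $f$ one sets $V_kf:=\sum_n V_kf_n$. The convergence of this series on
$K_r$ is known from \cite{D3}, and will be obtained again below. Finally, let
$C_x\subseteq K_{|x|}$ be the convex hull of the orbit $Gx$. We first prove:

\begin{theorem}\label{T1}
Let $k\geq0$. For every real polynomial $p$ and every $x\in\R^N$,
\begin{equation}\label{minmax}
 \min_{C_x}\,p\ \leq\ V_kp(x)\ \leq\ \max_{C_x}\,p .
\end{equation}
In particular, $V_k$ maps non-negative polynomials to non-negative polynomials.
\end{theorem}

From this we deduce the main result, which comprises Theorem 1.2 of \cite{R}
and the sharper bound on the supports from Section 5 of that paper.

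\begin{theorem}\label{T2}
Let $k\geq0$ and $x\in\R^N$. There is exactly one Borel probability measure
$\mu_x$ on $\R^N$ such that
\begin{equation}\label{rep}
 V_kf(x)\,=\,\int_{\R^N}f(\xi)\,d\mu_x(\xi)
\end{equation}
for all $f\in\Pi^N$. Its support lies in $C_x\subseteq K_{|x|}$, and
\eqref{rep} holds for all $f\in A_r$ whenever $r\geq|x|$. For $\lambda>0$,
$g\in G$ and Borel sets $B\subseteq\R^N$ one has
\begin{equation}\label{cov}
 \mu_{\lambda x}(B)=\mu_x(\lambda^{-1}B),\qquad \mu_{gx}(B)=\mu_x(g^{-1}B).
\end{equation}
\end{theorem}

Several proofs of the existence of these measures are known.
\begin{enumerate}\itemsep=0pt
\item[1.] The original proof \cite{R} combines a Hille--Yosida type theorem on
polynomials, an explicit computation in rank one, Trotter's formula and a
Gaussian integral formula for Dunkl's bilinear form.
\item[2.] For crystallographic root systems, R\"osler and Voit \cite{RV} and
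McSwiggen and Sahi \cite{MS} obtain the measures from positivity results in the
trigonometric theory.
\item[3.] The shortest proof known to us, and the closest to ours, is due to
Jiang, Jing, Liu and Wang \cite[Section 2.1]{JJLW}. They start from the Dunkl
kernel and its differential equations, run a continuous-time Markov chain on the
orbit $Gx$, and express the kernel as an expectation by a martingale argument.
They then return to polynomials through Taylor coefficients and polarization.
\item[4.] Langen \cite{L} constructs the trigonometric analogues of the $\mu_x$
as the fixed point of a contraction in a Wasserstein metric, and identifies them
by means of an integral equation for the kernel. He attributes the method to
forthcoming work \cite{LOR} on the rational case, which we know only from his
description.
\end{enumerate}

Our proof needs no kernel, semigroup, stochastic process or fixed point theorem.
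Theorem \ref{T1} follows by looking at a point where a function on a polytope is
smallest, and Theorem \ref{T2} then follows from the theorems of Weierstrass and
Riesz. On the other hand, the methods of \cite{JJLW} and \cite{L} describe the
measures and prove their absolute continuity, which ours does not.

The ingredients have precedents. The choice $\xi=x$ in \eqref{dunkl}, which
cancels the denominators, goes back to Dunkl \cite{D3}. It underlies de Jeu's
estimates of the kernel along rays \cite{dJ}, and it is also the starting point
of \cite{JJLW}. Applying $V_k$ to a translate $p(\,\cdot+y)$ is familiar from
the generalized translation \cite{T}. Adding a small term to make an inequality
strict is the standard device in weak maximum principles \cite{PW}. What appears
to be new is the observation that these combine to a minimum principle in the
pair $(x,y)$ which contains the positivity of $V_k$.

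This principle is proved in Section 2. Theorems \ref{T1} and \ref{T2} are derived
in Sections 3 and 4. Section 5 records the consequences for the Dunkl kernel and
explains the relation to \cite{JJLW}.

\section{A minimum principle in two variables}

For functions of $(x,y)\in\R^N\times\R^N$, a superscript on an operator
indicates the variable in which it acts.

\begin{proposition}\label{P}
Let $k\geq0$, and let $u$ be a real polynomial on $\R^N\times\R^N$ with
$T_\xi^xu=\partial_\xi^yu$ for all $\xi\in\R^N$. Then
\[
 u(z,0)\,\geq\,\min_{y\in C_z}u(0,y)\qquad\text{for all }z\in\R^N.
\]
\end{proposition}

\begin{proof}
Evaluating $T_\xi^xu=\partial_\xi^yu$ at $(x,y)$ with $\xi=x$ gives
\begin{equation}\label{key}
 \frac{d}{dt}\Big|_{t=0}u(x-tx,\,y+tx)\,=\,\sum_{\alpha\in R_+}k(\alpha)\,
 \bigl(u(x,y)-u(\sigma_\alpha x,y)\bigr).
\end{equation}
(Both sides are polynomials, so this holds on the reflecting hyperplanes as well.)

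Let $D$ be the convex hull of the finitely many points $(gz,0)$ and $(0,gz)$,
$g\in G$. The linear maps
\[
 (x,y)\mapsto(\sigma_\alpha x,y)\qquad\text{and}\qquad(x,y)\mapsto(0,x+y)
\]
send this finite set into itself. Hence they send $D$ into itself, and the
second one sends $D$ into $\{0\}\times C_z$.

Fix $\epsilon>0$, and let $(a,b)$ be a point of $D$ at which
$v(x,y):=u(x,y)+\epsilon|x|$ is minimal. As $(\sigma_\alpha a,b)\in D$ and
$|\sigma_\alpha a|=|a|$, we have $u(a,b)\leq u(\sigma_\alpha a,b)$ for all
$\alpha$. Since $k\geq0$, the right side of \eqref{key} is therefore $\leq0$ at
$(a,b)$. The segment from $(a,b)$ to $(0,a+b)$ lies in $D$, so the polynomial
\[
 \varphi(t):=u(a-ta,\,b+ta)+\epsilon(1-t)|a|,\qquad 0\leq t\leq1,
\]
which is the restriction of $v$ to this segment, is minimal at $t=0$. Thus
\[
 0\,\leq\,\varphi'(0)\,\leq\,-\epsilon|a| .
\]
This forces $a=0$, and then $b=a+b\in C_z$. As $(z,0)\in D$, we conclude that
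\[
 u(z,0)+\epsilon|z|\,\geq\,v(0,b)\,=\,u(0,b)\,\geq\,\min_{y\in C_z}u(0,y).
\]
Now let $\epsilon\to0$.
\end{proof}

\section{Proof of positivity on polynomials}

\begin{proof}[{\bf Proof of Theorem \ref{T1}}]
The operator $p\mapsto\overline{V_k\overline p}$ also satisfies \eqref{def}, so
it equals $V_k$. Hence $V_k$ preserves real polynomials. For real $p$, consider
the real polynomial
\[
 u(x,y):=V_k\bigl(p(\,\cdot+y)\bigr)(x)
 \,=\,\sum_{\nu\in\mathbb Z_+^N}\frac{y^\nu}{\nu!}\,V_k(\partial^\nu p)(x).
\]
By \eqref{def}, both $T_\xi^xu$ and $\partial_\xi^yu$ are equal to
$V_k\bigl((\partial_\xi p)(\,\cdot+y)\bigr)(x)$. Moreover $V_kq(0)=q(0)$ for all
$q\in\Pi^N$, because $V_k$ preserves each $\mathcal P_n^N$ and fixes the
constants. Therefore
\[
 u(x,0)=V_kp(x)\qquad\text{and}\qquad u(0,y)=p(y).
\]
Proposition \ref{P} now gives the first inequality in \eqref{minmax}. The second
follows on replacing $p$ by $-p$.
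\end{proof}

\section{The representing measures}

\begin{proof}[{\bf Proof of Theorem \ref{T2}}]
1. \emph{Existence.} By \eqref{minmax}, $|V_kp(x)|\leq\|p\|_{\infty,C_x}$ for
real $p$. So $V_kp(x)$ depends only on the restriction of $p$ to $C_x$, and by
the Weierstrass theorem, $p\mapsto V_kp(x)$ extends continuously to all real
continuous functions on $C_x$. The inequalities \eqref{minmax} pass to uniform
limits, so the extension is positive and takes the value $1$ at $1$. The Riesz
representation theorem yields a probability measure $\mu_x$ on $C_x$ which
satisfies \eqref{rep} for real polynomials, and by linearity for all $f\in\Pi^N$.

\smallskip\noindent
2. \emph{Extension to $A_r$.} Let $f=\sum_nf_n\in A_r$ and $|x|\leq r$. Since
$C_x\subseteq K_r$, step 1 gives $|V_kf_n(x)|\leq\|f_n\|_{\infty,K_r}$. Thus
$\sum_nV_kf_n$ converges absolutely and uniformly on $K_r$. As $\sum_nf_n$
converges uniformly on $K_r$ too, termwise integration proves \eqref{rep} for $f$.

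\smallskip\noindent
3. \emph{Uniqueness.} Let $m$ be any Borel probability measure on $\R^N$ which
satisfies \eqref{rep} for polynomials. For $s>|x|$ and $n\geq1$,
\[
 m(\R^N\setminus K_s)\,\leq\,s^{-2n}\int|\xi|^{2n}\,dm(\xi)
 \,=\,s^{-2n}\int|\xi|^{2n}\,d\mu_x(\xi)\,\leq\,\bigl(|x|/s\bigr)^{2n}.
\]
Letting $n\to\infty$, we see that $m$ is carried by $K_{|x|}$. The Weierstrass
theorem on this ball shows that $m=\mu_x$.

\smallskip\noindent
4. \emph{Transformation rules.} Let $h$ be an element of $G$ or a dilation
$\xi\mapsto\lambda\xi$. Then
\begin{equation}\label{equi}
 V_k(p\circ h)=(V_kp)\circ h\qquad\text{for all }p\in\Pi^N.
\end{equation}
For dilations this holds because $V_k$ preserves each $\mathcal P_n^N$. For
$h\in G$, the invariance of $k$ gives $T_\xi(p\circ h)=(T_{h\xi}\,p)\circ h$, and
the same rule holds for $\partial_\xi$. Hence
$p\mapsto V_k(p\circ h)\circ h^{-1}$ satisfies \eqref{def} and so equals $V_k$.
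By \eqref{equi}, the image of $\mu_x$ under $h$ represents $p\mapsto V_kp(hx)$.
By step 3 it coincides with $\mu_{hx}$, and this is \eqref{cov}.
\end{proof}

\section{Consequences and remarks}

The Dunkl kernel is $E_k(x,z):=V_k\bigl(e^{\langle\,\cdot\,,z\rangle}\bigr)(x)$
for $x\in\R^N$ and $z\in\C^N$, where the scalar product is extended bilinearly.
In \cite{R}, the inclusion $\operatorname{supp}\mu_x\subseteq C_x$ was derived
from de Jeu's work \cite{dJ} on this kernel. Here the inclusion comes first, and
the following known facts (see \cite{R}, \cite{dJ}) result from it.

\begin{corollary}
Let $k\geq0$ and $x\in\R^N$. For $z\in\C^N$ and $\nu\in\mathbb Z_+^N$,
\[
 E_k(x,z)=\int_{C_x}e^{\langle\xi,z\rangle}\,d\mu_x(\xi),\qquad
 |\partial_z^\nu E_k(x,z)|\,\leq\,|x|^{|\nu|}\,
 \max_{g\in G}e^{\langle gx,\,{\rm Re}\,z\rangle}.
\]
In particular, $E_k(x,y)>0$ for $y\in\R^N$, and $y\mapsto E_k(x,iy)$ is
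positive-definite on $\R^N$.
\end{corollary}

\begin{proof}
The function $e^{\langle\,\cdot\,,z\rangle}$ belongs to every $A_r$, so
\eqref{rep} applies. For the estimate, differentiate under the integral and note
that a real linear function attains its maximum over $C_x$ at a point of $Gx$.
\end{proof}

\begin{remark}
Let $(X_s)_{s\geq0}$ be the Markov chain of \cite{JJLW}, which starts at $x$ and
jumps by $\sigma_\alpha$ at rate $k(\alpha)$. It is shown there that $\mu_x$ is
the law of $\int_0^\infty e^{-s}X_s\,ds$. In this language, \eqref{key} says that
$u$ is annihilated by the generator of the process
$\bigl(e^{-s}X_s,\int_0^se^{-t}X_t\,dt\bigr)$. So the two proofs are related in
the same way as the elementary minimum principle for harmonic functions and
their representation by Brownian motion. For positivity, the minimum principle
is enough.
\end{remark}

\begin{thebibliography}{JJLW}

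\bibitem[D1]{D1} C.F. Dunkl, Differential-difference operators associated to
reflection groups. \emph{Trans. Amer. Math. Soc.} 311 (1989), 167--183.

\bibitem[D2]{D2} C.F. Dunkl, Operators commuting with Coxeter group actions on
polynomials. In: D. Stanton (ed.), \emph{Invariant Theory and Tableaux},
Springer, 1990, 107--117.

\bibitem[D3]{D3} C.F. Dunkl, Integral kernels with reflection group invariance.
\emph{Canad. J. Math.} 43 (1991), 1213--1227.

\bibitem[DJO]{DJO} C.F. Dunkl, M.F.E. de Jeu, E.M. Opdam, Singular polynomials
for finite reflection groups. \emph{Trans. Amer. Math. Soc.} 346 (1994), 237--256.

\bibitem[dJ]{dJ} M.F.E. de Jeu, The Dunkl transform. \emph{Invent. Math.} 113
(1993), 147--162.

\bibitem[JJLW]{JJLW} Z. Jiang, N. Jing, N. Liu, X. Wang, Absolute continuity of
Dunkl intertwining measures via reflection chains. Preprint, 2026,
arXiv:2611.38408.

\bibitem[L]{L} L. Langen, Kostant convexity and Harish-Chandra integral formula
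for the Cherednik-Opdam kernel. Preprint, 2026, arXiv:2612.22427.

\bibitem[LOR]{LOR} L. Langen, E.M. Opdam, M. R\"osler, A fixed point approach to
the representing measures of Dunkl's intertwining operator. Forthcoming;
announced in \cite{L}.

\bibitem[MS]{MS} C. McSwiggen, S. Sahi, The Opdam-Cherednik kernel is the Laplace
transform of a positive measure. Preprint, 2026, arXiv:2606.15185.

\bibitem[PW]{PW} M.H. Protter, H.F. Weinberger, \emph{Maximum Principles in
Differential Equations}. Prentice-Hall, 1967.

\bibitem[R]{R} M. R\"osler, Positivity of Dunkl's intertwining operator.
\emph{Duke Math. J.} 98 (1999), 445--463; arXiv:q-alg/9710029.

\bibitem[RV]{RV} M. R\"osler, M. Voit, Positivity of Dunkl's intertwining operator
via the trigonometric setting. \emph{Int. Math. Res. Not.} 2004, no. 63,
3379--3389.

\bibitem[T]{T} K. Trim\`eche, Paley-Wiener theorems for the Dunkl transform and
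Dunkl translation operators. \emph{Integral Transforms Spec. Funct.} 13 (2002),
17--38.

\end{thebibliography}

\end{document}
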